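\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\rr}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\EG}{{}^{E}\!G}
\newcommand{\wick}[1]{{:}#1{:}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\par\nobreak\smallskip\noindent}

\begin{document}

\title{Spatially Cut-off Thermal Fields in 1+1 Dimensions:\\
A Short Construction from Stationarity}
\author{Claude}
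\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of G\'erard and J\"akel on neutral and
charged scalar fields at positive temperature with a spatially cut-off
interaction $V$. Essential selfadjointness of $L+V$, where $L$ is the free
Liouvillean, is deduced from one fact: the equilibrium state of a truncated
interaction does not move under its own dynamics. The whole construction takes
place in the Araki-Woods space and uses neither local symmetric semigroups nor
a reconstruction theorem.
\end{abstract}

\tableofcontents

\section{Introduction}

Scalar bosons in one space dimension provide the basic examples of interacting
relativistic fields in thermal equilibrium. The study of the thermal
$P(\phi)_2$ model goes back to H\o egh-Krohn \cite{HK2}. G\'erard and J\"akel
\cite{GJ} constructed the spatially cut-off $P(\phi)_2$, $\e^{\alpha\phi}{}_2$
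and $P(\varphi^*\varphi)_2$ models in the Araki-Woods representation of the free
field. They showed that $L+V$ is essentially selfadjoint and generates a
stochastically positive KMS system with a Markov path space, and they identified
its modular conjugation and Liouvillean.

The central difficulty is selfadjointness: $L$ is unbounded in both directions,
and $V$ is not a small perturbation of it. The proof in \cite{GJ} follows Klein
and Landau \cite{KL1}. Hilbert spaces are reconstructed from the free and from
the interacting path measure. Generators are obtained from the theory of local
symmetric semigroups \cite{Fr,KL3}, and one of them is recognized as
$\overline{L+V}$ by \cite[Thm.~16.4]{KL1}. Finally the two Hilbert spaces, with
their algebras and dynamics, are identified. The later accounts
\cite[Chap.~21]{DG} and \cite{BJM} also rely on local symmetric semigroups. The
algebraic perturbation theory of Derezi\'nski, Jak\v si\'c and Pillet \cite{DJP}
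needs no path measure, but there, as in the recent paper \cite{RMV}, essential
selfadjointness is a hypothesis.

Our aim is to replace this machinery by one inequality. Let $V_n$ be a bounded
truncation of $V$, let $H_n=L+V_n$, and let $\Omega_n$ be the corresponding KMS
vector. For $A$ in the field algebra and $B$ in its commutant, invariance of the
KMS state gives
\[
\|A\,\e^{\ii tH_n}B\Omega_n\|\le \|B\|\,\|A\Omega_n\|,\qquad t\in\rr .
\]
With $A=V-V_n$ this bounds the truncation error, at all times and on a dense
set of vectors, by the static quantity $\|(V-V_n)\Omega_n\|$. That quantity tends
to zero by dominated convergence, and it follows that $L+V\pm\ii$ have dense
ranges.

Controlling a cut-off dynamics through its invariant measure is a familiar idea
in classical mechanics; see Lanford \cite{La} and Bourgain \cite{Bo}, and
\cite{MPP} for selfadjointness of classical Liouville operators. We have not
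found the above use of it in the literature. Truncation of $V$ is the usual
device at zero temperature \cite{SHK}, and it is used in \cite{DJP} to pass the
KMS condition to the limit. The path measures are those of \cite{KL1,KL2}, the
last step in the proof of Theorem~\ref{abstract} is taken from \cite{GJ}, and the
estimates on the interactions follow Nelson \cite{Ne} and H\o egh-Krohn
\cite{HK1}. We prove all of these steps. Apart from textbook analysis, we quote
only basic modular theory, the free KMS system, Araki's theorems on Green's
functions and on \emph{bounded} perturbations, and Gaussian hypercontractivity.

\subsection{Content of this paper}

Section~\ref{s2} collects definitions and quoted results. Section~\ref{s3}
contains the main argument, which applies to any KMS system and makes no use of
stochastic positivity. In Section~\ref{s4} we check its hypothesis by means of a
Feynman-Kac formula for bounded potentials; the same formula gives the
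interacting path space. Section~\ref{s5} describes the Gaussian path space of
the free field. In Section~\ref{s6} we estimate the three interactions and obtain
Theorem~\ref{main}, which comprises both main theorems of
\cite[Subsect.~9.6]{GJ}.

\section{KMS systems and path spaces}\label{s2}

In this section we fix the notation and state the results that will be quoted.

\subsection{KMS systems}

Fix $0<\beta<\infty$. A \emph{KMS system} $(\cM,\tau,\omega)$ consists of a von
Neumann algebra, a $W^*$-dynamics and a normal $(\tau,\beta)$-KMS state. We work
in the GNS space $\cH$, where $\omega=(\Omega,\cdot\,\Omega)$ with $\Omega$ cyclic
and separating. The \emph{Liouvillean} $L$ is defined by
$\e^{\ii tL}A\Omega=\tau_t(A)\Omega$.

Let $J$ be the modular conjugation and $\cP$ the natural cone. Then
$J\cM J=\cM'$, the cone is closed, and its elements are fixed by $J$. A separating
vector in $\cP$ is also cyclic, and its modular conjugation is $J$
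\cite[Sect.~2.5]{BR}. The averages
\begin{equation}\label{smooth}
A^{(n)}=\sqrt{n/\pi}\int\e^{-nt^2}\tau_t(A)\,\dd t
\end{equation}
are entire for $\tau$, have norm at most $\|A\|$, and converge strongly to $A$.

\head{Euclidean Green's functions}
By a theorem of Araki \cite{Ar1,Ar2}, the \emph{Green's function}
\[
G(t_1,\dots,t_k;A_1,\dots,A_k)=\bigl(\Omega,\tau_{t_1}(A_1)\cdots\tau_{t_k}(A_k)\Omega\bigr)
\]
extends continuously to the tube
$\operatorname{Im}t_1\le\dots\le\operatorname{Im}t_k\le\operatorname{Im}t_1+\beta$.
The extension is holomorphic in the interior and bounded by
$\|\Omega\|^2\prod\|A_j\|$; here we allow $\Omega$ to be unnormalized. We write
$\EG(s;A)=G(\ii s;A)$ for $s_1\le\dots\le s_k\le s_1+\beta$.

\begin{lemma}\label{cont}
Let $G_n$ and $G$ be Green's functions of possibly different KMS systems, formed
with vectors and operators of uniformly bounded norm. If $G_n\to G$ pointwise on
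$\rr^k$, then $G_n(\ii s)\to G(\ii s)$ for $s_1\le\dots\le s_k<s_1+\beta$.
\end{lemma}

\begin{proof}
Choose $b>1$ with $b(s_k-s_1)<\beta$. The functions $f_n(z)=(G_n-G)(zs)$ are
continuous and uniformly bounded on $0\le\operatorname{Im}z\le b$. They are
holomorphic inside (if some $s_j$ coincide, as bounded limits of holomorphic
functions). Hence $\ln|f_n(\ii)|$ is at most the Poisson integral of $\ln|f_n|$
over the two edges. Since $f_n\to0$ on $\rr$, this integral tends to $-\infty$ by
Fatou's lemma.
\end{proof}

\subsection{Bounded perturbations}

We will use two elementary facts about selfadjoint operators.
\begin{itemize}
\item[(P)] If conjugation by the group $\e^{\ii tK}$ preserves a von Neumann
algebra $\cN$, and $v=v^*\in\cN$, then so does conjugation by $\e^{\ii t(K+v)}$.
Indeed, the Dyson series shows that $\e^{\ii t(K+v)}\e^{-\ii tK}\in\cN$.
\item[(S)] If $K_n\xi\to K\xi$ for all $\xi$ in a core for $K$, then
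$f(K_n)\to f(K)$ strongly for every bounded continuous $f$
\cite[Sect.~VIII.7]{RS}.
\end{itemize}

\begin{theorem}[Araki \cite{Ar2}; see {\cite[Thm.~5.1]{DJP}}]\label{araki}
Let $v=v^*\in\cM$ and $\tau^v_t(A)=\e^{\ii t(L+v)}A\e^{-\ii t(L+v)}$. Then
$\Omega_v:=\e^{-\beta(L+v)/2}\Omega$ is defined, lies in $\cP$, and is cyclic and
separating. It induces a $(\tau^v,\beta)$-KMS state, and $(L+v-JvJ)\Omega_v=0$.
If a bounded sequence $v_n=v_n^*\in\cM$ converges strongly to $v$, then
$\Omega_{v_n}\to\Omega_v$ in norm.
\end{theorem}

\subsection{Stochastic positivity}

Let $\cU\subset\cM$ be an abelian von Neumann algebra. Following \cite{KL1}, we
call $(\cM,\cU,\tau,\omega)$ \emph{stochastically positive} if the algebras
$\tau_t(\cU)$ generate $\cM$ and $\EG(s;A)\ge0$ for all positive $A_j\in\cU$.

A \emph{path space} $(Q,\Sigma,\Sigma_0,U(s),R,\mu)$ of such a system is a
probability space $(Q,\Sigma,\mu)$, with expectation $\EE$, together with:
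\begin{itemize}
\item[(i)] a $\sigma$-algebra $\Sigma_0\subset\Sigma$ and an identification
$\cU\cong L^\infty(Q,\Sigma_0,\mu)$;
\item[(ii)] a $\beta$-periodic group $U(s)$ of measure preserving automorphisms,
continuous in measure, such that the $U(s)\Sigma_0$ generate $\Sigma$;
\item[(iii)] a measure preserving involution $R$ that fixes
$L^\infty(Q,\Sigma_0,\mu)$ pointwise and satisfies $RU(s)=U(-s)R$.
\end{itemize}
Writing $A(s)=U(s)A$, we require that
\begin{equation}\label{path}
\EG(s_1,\dots,s_k;A_1,\dots,A_k)=\EE\bigl[A_1(s_1)\cdots A_k(s_k)\bigr],
\qquad A_j\in\cU .
\end{equation}
These moments determine the path space up to isomorphism, so it is the
generalized path space associated with the system in \cite{KL1,GJ}. By translation
invariance and continuity, it suffices to check \eqref{path} for
$0\le s_1\le\dots\le s_k<\beta$.

Let $\Sigma_+$, $\Sigma_-$ and $\Sigma_\partial$ be generated by the
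$U(s)\Sigma_0$ with $s\in[0,\beta/2]$, $s\in[\beta/2,\beta]$ and
$s\in\{0,\beta/2\}$ respectively. Let $E_+,E_-,E_\partial$ be the conditional
expectations. The path space is \emph{Markov} if $E_+E_-=E_\partial$, that is, if
\begin{equation}\label{markov}
E_-f\text{ is $\Sigma_\partial$-measurable for every }f\in L^1(Q,\Sigma_+,\mu).
\end{equation}
The reflection property $RE_\partial=E_\partial$ follows from (iii). A Markov path
space is therefore Osterwalder-Schrader positive, with $E_+RE_+=E_\partial$.

\section{Unbounded perturbations of KMS systems}\label{s3}

In this section $(\cM,\tau,\omega)$ is any KMS system and $V$ is a selfadjoint
operator affiliated to $\cM$. For $n=0,1,2,\dots$ we set
\[
V_n=V\one_{[-n,n]}(V),\qquad H_n=L+V_n,\qquad \Omega_n=\Omega_{V_n},\qquad
\tau^n=\tau^{V_n}.
\]
In particular $H_0=L$ and $\Omega_0=\Omega$. Our hypothesis is:
\begin{itemize}
\item[(H)] all $\Omega_n$ lie in $\cD(V)$, and the sequences $\Omega_n$ and
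$V\Omega_n$ converge in norm.
\end{itemize}
The limit $\Psi=\lim\Omega_n$ then lies in $\cP\cap\cD(V)$, and
\begin{equation}\label{static}
(V-V_n)\Omega_n=\one_{\{|V|>n\}}V\Omega_n\to0,\qquad V_n\Omega_n\to V\Psi .
\end{equation}

\begin{theorem}\label{abstract}
Assume {\rm(H)}.
\begin{itemize}
\item[\rm(i)] The space $\cD=\cD(L)\cap\cD(V)$ is a core for $L$, and $L+V$ is
essentially selfadjoint on $\cD$. Its closure $H_V$ satisfies
$\Omega\in\cD(\e^{-\beta H_V/2})$ and $\e^{-\beta H_V/2}\Omega=\Psi\neq0$.
\item[\rm(ii)] The maps $\tau_{V,t}(A)=\e^{\ii tH_V}A\e^{-\ii tH_V}$ form a
$W^*$-dynamics on $\cM$. The vector $\Omega_V=\Psi/\|\Psi\|$ is cyclic and
separating, and its state $\omega_V$ is $(\tau_V,\beta)$-KMS.
\item[\rm(iii)] The modular conjugation of $\Omega_V$ is $J$. The operator
$H_V-JVJ$ is essentially selfadjoint on $\cD(H_V)\cap\cD(JVJ)$, and its closure is
the Liouvillean $L_V$ of $(\cM,\tau_V,\omega_V)$.
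\end{itemize}
\end{theorem}

\begin{proof}
\emph{Step 1: stationarity.} Let $A\in\cM$ and $B\in\cM'$. The operator
$\tau^n_{-t}(A)$ commutes with $B$, and the state of $\Omega_n$ is
$\tau^n$-invariant. Hence
\begin{equation}\label{key}
\|A\e^{\ii tH_n}B\Omega_n\|=\|B\tau^n_{-t}(A)\Omega_n\|\le\|B\|\,\|A\Omega_n\| .
\end{equation}

\emph{Step 2: $\Psi$ is separating.} Let $A\in\cM$, $\|A\|\le1$ and $A\Psi=0$. The
function $z\mapsto A\e^{-zH_n}\Omega$ is bounded and continuous on
$0\le\operatorname{Re}z\le\beta/2$ and holomorphic inside. Its norm is at most $1$
on the left edge, and at most $\|A\Omega_n\|$ on the right edge by \eqref{key}.
For $0<s\le\beta/2$ the three lines theorem gives
\[
\|A\e^{-sH_n}\Omega\|\le\|A\Omega_n\|^{2s/\beta}\to0 .
\]
By convexity, $|\e^{-s\lambda}-1|\le s|\lambda|+(2s/\beta)\e^{-\beta\lambda/2}$ for
all real $\lambda$. Since $H_n\Omega=V_n\Omega$, it follows that
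\[
\|\e^{-sH_n}\Omega-\Omega\|\le s\|V\Omega\|+(2s/\beta)\|\Omega_n\| .
\]
Letting $n\to\infty$ and then $s\to0$, we get $A\Omega=0$, so $A=0$. Thus
$\cM'\Psi$ is dense. As $\Psi\in\cP$, it is also cyclic, with modular conjugation
$J$.

\emph{Step 3: selfadjointness.} For $B\in\cM'$ put
\[
\xi_n=(H_n\mp\ii)^{-1}B\Omega_n
=\pm\ii\int_0^\infty\e^{-t}\e^{\mp\ii tH_n}B\Omega_n\,\dd t\ \in\cD(L).
\]
By \eqref{key}, $\|A\xi_n\|\le\|B\|\|A\Omega_n\|$ for all $A\in\cM$. Taking
$A=V_l-V_n$ and letting $l\to\infty$, we find that $\xi_n\in\cD(V)$ and
$\|(V-V_n)\xi_n\|\le\|B\|\|(V-V_n)\Omega_n\|$. The case $n=0$ shows that $\cD$
contains $(L-\ii)^{-1}\cM'\Omega$, so $\cD$ is a core for $L$. By \eqref{static},
\[
(L+V\mp\ii)\xi_n=B\Omega_n+(V-V_n)\xi_n\to B\Psi .
\]
So both operators $L+V\mp\ii$ on $\cD$ have dense range, and $L+V$ is essentially
selfadjoint.

\emph{Step 4: the KMS condition.} On $\cD$ we have $H_n\to H_V$, so (S) applies.
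For $f\in C_c(\rr)$ and $\tilde f(\lambda)=\e^{-\beta\lambda/2}f(\lambda)$, the
identity $f(H_n)\Omega_n=\tilde f(H_n)\Omega$ becomes
$f(H_V)\Psi=\tilde f(H_V)\Omega$. Letting $f\uparrow1$ completes the proof of (i).

Next, $\tau^n_t(A)\to\tau_{V,t}(A)$ strongly, so $\tau_V$ preserves $\cM$. For
$A_1,A_2\in\cM$, the KMS function of $\Omega_n$ on $0\le\operatorname{Im}z\le\beta$
is the Poisson integral of its boundary values
\[
(\Omega_n,A_1\tau^n_t(A_2)\Omega_n)\quad\text{and}\quad
(\Omega_n,\tau^n_t(A_2)A_1\Omega_n).
\]
These converge boundedly to the corresponding continuous functions for $\Psi$ and
$\tau_V$. The Poisson integral of the limits is continuous on the closed strip,
and it is holomorphic inside as a bounded limit of holomorphic functions. This
proves (ii).

\emph{Step 5: the Liouvillean.} By Theorem~\ref{araki} and \eqref{static},
$L\Omega_n=(J-1)V_n\Omega_n\to(J-1)V\Psi$. As $L$ is closed, $\Omega_V\in\cD$ and
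$H_V\Omega_V=JVJ\Omega_V$. Let $A\in\cM$ be entire for $\tau_V$. Differentiating
$\e^{\ii tH_V}A\Omega_V=\tau_{V,t}(A)\e^{\ii tH_V}\Omega_V$ at $t=0$ shows that
$A\Omega_V\in\cD(H_V)$ and
\[
H_VA\Omega_V=L_VA\Omega_V+AJVJ\Omega_V=L_VA\Omega_V+JVJA\Omega_V ,
\]
because $JVJ$ is affiliated to $\cM'$. These vectors $A\Omega_V$ form a dense
subspace invariant under $\e^{\ii tL_V}$, hence a core for $L_V$. The symmetric
operator $H_V-JVJ$ agrees with $L_V$ on this core, so its closure is $L_V$.
\end{proof}

\section{Perturbations of stochastically positive systems}\label{s4}

In this section $(\cM,\cU,\tau,\omega)$ is a stochastically positive KMS system
with a given path space. Selfadjoint operators affiliated to $\cU$ are identified
with real $\Sigma_0$-measurable functions. For such a function $v\in L^1(\mu)$ we
set
\[
F_v(a,b)=\exp\Bigl(-\int_a^bv(s)\,\dd s\Bigr),
\]
where the integral is taken in $L^1(\mu)$.

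\subsection{The Feynman-Kac formula for bounded potentials}

\begin{lemma}\label{fk}
Let $v,w\in\cU$ be selfadjoint, and let $G_v$ be the Green's function of $\tau^v$
in the unnormalized vector $\Omega_v$. For $A,A_j\in\cU$ and
$0\le s_1\le\dots\le s_k<\beta$,
\begin{align}
(\Omega_w,A\Omega_v)&=\EE\bigl[A\,F_v(0,\beta/2)F_w(\beta/2,\beta)\bigr],\label{fk1}\\
\EG_v(s;A_1,\dots,A_k)&=\EE\bigl[A_1(s_1)\cdots A_k(s_k)F_v(0,\beta)\bigr].\label{fk2}
\end{align}
\end{lemma}

\begin{proof}
First let $v=v^*$, $w=w^*$, $A$ and $A_j$ be entire elements of $\cM$, not
necessarily in $\cU$. Put
\[
\Gamma_v(a,b)=\sum_{l\ge0}(-1)^l\int_{a\le r_1\le\dots\le r_l\le b}
\tau_{\ii r_1}(v)\cdots\tau_{\ii r_l}(v)\,\dd r .
\]
These ordered exponentials are invertible, and
$\Gamma_v(a,b)\Gamma_v(b,c)=\Gamma_v(a,c)$. Continuing the Dyson series of
$\e^{\ii t(L+v)}\e^{-\ii tL}$ to imaginary $t$ gives
\[
\Omega_v=\Gamma_v(0,\beta/2)\Omega,\qquad
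\tau^v_{\ii s}(A)=\Gamma_v(0,s)\tau_{\ii s}(A)\Gamma_v(0,s)^{-1}.
\]
Term by term, $\tau_{\ii\beta}(\Gamma_w(0,\beta/2)^*)=\Gamma_w(\beta/2,\beta)$. The
KMS condition $\omega(XY)=\omega(Y\tau_{\ii\beta}(X))$ therefore yields
\[
(\Omega_w,A\Omega_v)=\omega\bigl(A\,\Gamma_v(0,\beta/2)\Gamma_w(\beta/2,\beta)\bigr).
\]
Taking $w=v$ and replacing $A$ by $\prod_j\tau^v_{\ii s_j}(A_j)$, we also get
\[
\EG_v(s;A_1,\dots,A_k)=\omega\bigl(\Gamma_v(0,s_1)\tau_{\ii s_1}(A_1)\Gamma_v(s_1,s_2)
\cdots\tau_{\ii s_k}(A_k)\Gamma_v(s_k,\beta)\bigr).
\]

Expand both right-hand sides. The term of order $l$ is an integral, over $l$
ordered times in $[0,\beta]$, of unperturbed Euclidean Green's functions with $v$
or $w$ inserted at those times. By Araki's bound it is at most
$(\beta\max(\|v\|,\|w\|))^l/l!$ times $\|A\|$, respectively $\prod\|A_j\|$. In this
form the two identities extend to arbitrary elements of $\cM$. Indeed, approximate
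by \eqref{smooth}, and use Theorem~\ref{araki}, (S) and Lemma~\ref{cont} on the
left, and Lemma~\ref{cont} with dominated convergence on the right. For elements
of $\cU$, \eqref{path} turns the two series into the exponential series of
\eqref{fk1} and \eqref{fk2}.
\end{proof}

\subsection{The perturbed system}

\begin{theorem}\label{stoch}
Let $V$ be real and $\Sigma_0$-measurable, and assume that
\begin{equation}\label{hyp}
V\in L^p(\mu),\qquad \e^{-\beta V/2}\in L^q(\mu),\qquad
\tfrac1p+\tfrac1q=\tfrac12,\quad 2\le p<\infty,\quad 2<q\le\infty .
\end{equation}
Then {\rm(H)} holds, and $(\cM,\cU,\tau_V,\omega_V)$ is stochastically positive.
Its path space is obtained by replacing $\mu$ with
$\dd\mu_V=\|\Psi\|^{-2}F_V(0,\beta)\,\dd\mu$. If $\mu$ is Markov, so is $\mu_V$.
\end{theorem}

\begin{proof}
\emph{Hypothesis {\rm(H)}.} Put $F_n=F_{V_n}(0,\beta/2)$, $F_+=F_V(0,\beta/2)$ and
$F_-=RF_+=F_V(\beta/2,\beta)$. Then $F_n\to F_+$ in measure. With
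$V^-=\max(-V,0)$, Jensen's inequality gives
\[
0<F_n\le Y:=\frac2\beta\int_0^{\beta/2}\e^{\beta V^-(s)/2}\,\dd s\ \in L^q(\mu).
\]
By H\"older's inequality $(1+|V|)Y\in L^2(\mu)$, so $(1+|V|)F_n$ converges in
$L^2(\mu)$. For $0\le A\in\cU$, formula \eqref{fk1} and the Cauchy-Schwarz
inequality give
\[
\|A(\Omega_n-\Omega_l)\|^2=\EE\bigl[A^2(F_n-F_l)\,R(F_n-F_l)\bigr]
\le\|A(F_n-F_l)\|_2^2 ,
\]
and likewise $\|A\Omega_n\|\le\|AF_n\|_2$. Letting $A\uparrow1+|V|$ proves (H).

\emph{The path space.} Take $v=V_n$ in \eqref{fk2}. The real-time Green's
functions converge, since $\Omega_n\to\Psi$ and $\tau^n_t(A)\to\tau_{V,t}(A)$
strongly. So the left side converges by Lemma~\ref{cont}. On the right,
$F_n\,RF_n\to F_+F_-$ in $L^1(\mu)$. This shows that $\mu_V$ is a probability
measure and that \eqref{path} holds for $\tau_V$, $\omega_V$ and $\mu_V$. The
density of $\mu_V$ is strictly positive and invariant under $U(s)$ and $R$. Hence
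$\mu_V$ defines a path space, and the Euclidean Green's functions of positive
elements are nonnegative.

\emph{Generation.} Let $\cN\subset\cM$ be the von Neumann algebra generated by the
$\tau_{V,t}(\cU)$. It contains $V_n$, so by (P) it is preserved by conjugation
with $\e^{\ii t(H_V-V_n)}$. On the core $\cD$ of $L$ we have $H_V-V_n\to L$. By
(S), $\tau_t(\cU)\subset\cN$ for all $t$, and therefore $\cN=\cM$.

\emph{The Markov property.} Let $f\in L^1(Q,\Sigma_+,\mu_V)$; by density we may
take $f$ bounded. Since $F_\pm$ is $\Sigma_\pm$-measurable, the conditional
expectation of $f$ given $\Sigma_-$, for the measure $\mu_V$, equals
\[
\frac{E_-(fF_+F_-)}{E_-(F_+F_-)}=\frac{E_-(fF_+)}{E_-(F_+)} .
\]
If $\mu$ satisfies \eqref{markov}, this function is $\Sigma_\partial$-measurable.
\end{proof}

Condition \eqref{hyp} covers the hypotheses under which the Liouvillean is
identified in \cite[Thm.~7.12]{GJ}. The intermediate result
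\cite[Thm.~7.11]{GJ} asks for less integrability. None of the models needs that
extension, and we do not reprove it.

\section{Quasi-free KMS systems}\label{s5}

In this section we construct the free path space. The result is known
\cite{KL2,GJ}; we include a direct proof.

Let $X$ be a separable Hilbert space with a conjugation $\kappa$, and let
${\rm a}\ge m>0$ be a selfadjoint operator commuting with $\kappa$. Put
$\rho=(\e^{\beta{\rm a}}-1)^{-1}$ and $X_\kappa=\{x\in X\mid\kappa x=x\}$. The Weyl
operators $W(x)=\e^{\ii\phi(x)}$ of the Araki-Woods representation \cite{AW} depend
strongly continuously on $x$ and satisfy
\[
W(x)W(y)=\e^{-\frac\ii2\operatorname{Im}(x,y)}W(x+y),\qquad
\omega(W(x))=\e^{-\frac14(x,(1+2\rho)x)} .
\]
They generate a von Neumann algebra $\cW$. With
$\tau^\circ_t(W(x))=W(\e^{\ii t{\rm a}}x)$, the triple $(\cW,\tau^\circ,\omega)$ is a
KMS system in its GNS representation \cite[Sects.~5.2, 5.3]{BR}. Let $\cW_\kappa$
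be the abelian von Neumann algebra generated by the $W(x)$ with $x\in X_\kappa$.

\begin{proposition}\label{free}
The system $(\cW,\cW_\kappa,\tau^\circ,\omega)$ is stochastically positive and has
a Markov path space.
\end{proposition}

\begin{proof}
The vectors $x$ for which $W(x)$ lies in the algebra generated by the
$\tau^\circ_t(\cW_\kappa)$ form a closed real subspace of $X$. It contains
$\e^{\ii t{\rm a}}X_\kappa$ for all $t$. Differentiating at $t=0$, we see that it
contains $\ii{\rm a}(X_\kappa\cap\cD({\rm a}))=\ii X_\kappa$. So it is all of $X$.

For $0\le\operatorname{Re}s\le\beta$ set
\[
C(s)=\tfrac12\bigl((1+\rho)\e^{-s{\rm a}}+\rho\,\e^{s{\rm a}}\bigr)
=\frac{\cosh((\beta/2-s){\rm a})}{2\sinh(\beta{\rm a}/2)} .
\]
The $\beta$-periodic extension of $C|_{[0,\beta]}$ is even and strongly continuous.
Its Fourier coefficients $\beta^{-1}{\rm a}({\rm a}^2+(2\pi l/\beta)^2)^{-1}$ are
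positive. Hence there is a centred real Gaussian family $\phi_s(x)$, indexed by
$s\in\rr/\beta\mathbb Z$ and $x\in X_\kappa$, with
$\EE[\phi_s(x)\phi_t(y)]=(x,C(t-s)y)$. Let $\Sigma$ be generated by this family and
$\Sigma_0$ by the $\phi_0(x)$. Define $U(t)\phi_s=\phi_{s+t}$ and
$R\phi_s=\phi_{-s}$.

For $x_j\in X_\kappa$ the Weyl relations give
\[
G\bigl(t;W(x_1),\dots,W(x_k)\bigr)=\exp\Bigl(-\tfrac12\sum_j(x_j,C(0)x_j)
-\sum_{j<l}\bigl(x_j,C(\ii t_j-\ii t_l)x_l\bigr)\Bigr).
\]
At $t=\ii s$ this equals $\EE\prod_j\e^{\ii\phi_{s_j}(x_j)}$. In particular the map
$W(x)\mapsto\e^{\ii\phi_0(x)}$ preserves expectations. Since $\Omega$ is
separating, it extends to an isomorphism
$\cW_\kappa\cong L^\infty(Q,\Sigma_0,\mu)$. Formula \eqref{path} holds for linear
combinations of Weyl operators. By Kaplansky's density theorem and
Lemma~\ref{cont} it holds on all of $\cW_\kappa$.

It remains to prove \eqref{markov}. For $0\le s\le\beta/2$ put
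\[
b_s=\frac{\sinh((\beta/2-s){\rm a})}{\sinh(\beta{\rm a}/2)},\qquad
\eta_s(x)=\phi_s(x)-\phi_0(b_sx)-\phi_{\beta/2}(b_{\beta/2-s}x).
\]
If $\beta/2\le t\le\beta$, then $s\mapsto C(t-s)$ is a combination of
$\e^{\pm s{\rm a}}$ on $[0,\beta/2]$. It is determined by its values at the end
points, so $C(t-s)=b_sC(t)+b_{\beta/2-s}C(t-\beta/2)$. Thus the Gaussian variables
$\eta_s(x)$ are uncorrelated with all such $\phi_t(y)$, and hence independent of
$\Sigma_-$. Together with $\Sigma_\partial\subset\Sigma_-$ they generate
$\Sigma_+$, which gives \eqref{markov}.
\end{proof}

\section{Klein-Gordon fields with spatially cut-off interactions}\label{s6}

In this section we verify \eqref{hyp} for the three models and state the main
result.

\subsection{The models}\label{models}

Let $\mathfrak h=L^2(\rr,\dd k)$, with conjugation $\bar u(k)=\overline{u(-k)}$, and
let $\epsilon(k)=(k^2+m^2)^{1/2}$ with $m>0$. Fix a real
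$\chi\in C_0^\infty(\rr)$ with $\hat\chi(0)=\int\chi=1$. For $\Lambda\ge2$ and
$x\in\rr$ set
\[
f_{\Lambda,x}(k)=(4\pi\epsilon(k))^{-1/2}\e^{-\ii kx}\hat\chi(k/\Lambda).
\]

For the \emph{neutral field}, $X=\mathfrak h$, ${\rm a}=\epsilon$ and
$\kappa u=\bar u$. The regularized field is
$\phi_\Lambda(x)=\sqrt2\,\phi(f_{\Lambda,x})$.

For the \emph{charged field} at zero chemical potential,
$X=\mathfrak h\oplus\mathfrak h$, ${\rm a}=\epsilon\oplus\epsilon$ and
$\kappa(u_1,u_2)=(\bar u_2,\bar u_1)$. Now $\phi_\Lambda(x)$ has the two components
$\phi(f_{\Lambda,x}\oplus f_{\Lambda,x})$ and
$\phi(\ii f_{\Lambda,x}\oplus-\ii f_{\Lambda,x})$. The complex field
$\varphi_\Lambda$ satisfies
$\varphi_\Lambda^*\varphi_\Lambda=\frac12|\phi_\Lambda|^2$.

In both cases the components are $\Sigma_0$-measurable Gaussian fields, and in the
charged case they are independent. For each component, the covariance of
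$\phi_\Lambda(x)$ and $\phi_{\Lambda'}(y)$ is $c_{\Lambda\Lambda'}(x-y)$, where
\[
c_{\Lambda\Lambda'}(x)=\int\e^{\ii kx}\,\overline{\hat\chi(k/\Lambda)}\,
\hat\chi(k/\Lambda')\,\nu(k)\,\dd k,\qquad \nu=\frac{1+2\rho}{4\pi\epsilon}.
\]

\head{Wick ordering}
Wick ordering with variance $\sigma$ replaces a function $\Pi$ of the field
components by $\e^{-\sigma\Delta/2}\Pi$. We write $\wick{\ \cdot\ }_0$ for the vacuum
variance $\sigma_\Lambda=\|f_{\Lambda,0}\|^2=O(\ln\Lambda)$, and
$\wick{\ \cdot\ }_\beta$ for the thermal variance
$c_{\Lambda\Lambda}(0)=\sigma_\Lambda+d_\Lambda$. Since $\rho$ decays exponentially,
$d_\Lambda=d_\infty+O(\Lambda^{-1})$ for some finite $d_\infty$. Moreover
\begin{equation}\label{reorder}
\wick{\Pi(\phi_\Lambda)}_0=\wick{(\e^{d_\Lambda\Delta/2}\Pi)(\phi_\Lambda)}_\beta .
\end{equation}

\head{Interactions}
Let $0\le g\in L^1(\rr)\cap L^2(\rr)$, let $P$ be a nonconstant real polynomial
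that is bounded below, and let $|\alpha|<\sqrt{2\pi}$. We set
\[
V_\Lambda=\int g(x)\,\wick{\Pi(\phi_\Lambda(x))}_0\,\dd x ,
\]
where $\Pi(y)=P(y)$ or $\Pi(y)=\e^{\alpha y}$ for the neutral field, and
$\Pi(y)=P(|y|^2/2)$ for the charged field.

\subsection{Integrability of the interactions}

\begin{proposition}\label{int}
As $\Lambda\to\infty$, $V_\Lambda$ converges in $L^2(Q,\Sigma_0,\mu)$ to a function
$V$. In the polynomial cases $V$ and $\e^{-V}$ lie in $L^p(\mu)$ for all
$p<\infty$. In the exponential case $V\ge0$.
\end{proposition}

\begin{proof}
Implied constants and the constants $c_1,\dots,c_4$ do not depend on $\Lambda$.

\emph{Wick monomials.} Let $c(x)=\int\e^{\ii kx}\nu(k)\,\dd k$. We have
$\nu\lesssim(1+|k|)^{-1}$, and for $\Lambda'\ge\Lambda$
\[
\bigl|\overline{\hat\chi(k/\Lambda)}\hat\chi(k/\Lambda')-1\bigr|
\lesssim\min(1,|k|/\Lambda).
\]
The Hausdorff-Young inequality therefore gives $c\in L^r(\rr)$ and
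$\|c_{\Lambda\Lambda'}-c\|_r\lesssim\Lambda^{-1/r}$ for $2\le r<\infty$. For a
multi-index $j$ of length $n\ge1$ put
$M_{\Lambda,j}=\int g(x)\wick{\phi_\Lambda(x)^j}_\beta\,\dd x$. By Wick's formula,
distinct $j$ give orthogonal functions, and
\begin{equation}\label{wick}
\EE[M_{\Lambda,j}M_{\Lambda',j}]=j!\int\gamma(x)\,c_{\Lambda\Lambda'}(x)^n\,\dd x,
\qquad \gamma(x)=\int g(x+y)g(y)\,\dd y .
\end{equation}
Here $0\le\gamma\in L^1\cap L^\infty$. H\"older's inequality, with the above bound
for $r=2n$, now gives
\begin{equation}\label{rate}
\|M_{\Lambda,j}-M_{\Lambda',j}\|_2^2\lesssim\Lambda^{-1/2n},\qquad\Lambda'\ge\Lambda .
\end{equation}

\emph{Polynomial interactions.} Let $D=\deg\Pi$. By \eqref{reorder} and
\eqref{rate}, the limit $V$ exists and $\|V-V_\Lambda\|_2\lesssim\Lambda^{-\delta}$
with $\delta=1/(4D)$. Hypercontractivity \cite[Chap.~I]{Si} states that
$\|Z\|_p\le(p-1)^{D/2}\|Z\|_2$ for $p\ge2$, whenever $Z$ is an $L^2$ limit of
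polynomials of degree at most $D$ in jointly Gaussian variables. It applies to $V$
and to $V-V_\Lambda$. In particular $V\in L^p(\mu)$ for all $p<\infty$.

The leading term of $\Pi$ is a positive multiple of $|y|^D$. Rescaling $y$ by
$(1+\sigma)^{1/2}$ shows that $\e^{-\sigma\Delta/2}\Pi$ is bounded below by a
constant times $-(1+\sigma)^{D/2}$. Hence $V_\Lambda\ge-c_1(\ln\Lambda)^{D/2}$. With
$p=\Lambda^{\delta/D}$ and $\Lambda$ large, Chebyshev's inequality gives
\[
\mu\{V\le-c_1(\ln\Lambda)^{D/2}-1\}\le\mu\{|V-V_\Lambda|\ge1\}
\le(c_2\,p^{D/2}\Lambda^{-\delta})^p\le\e^{-p}.
\]
So $\mu\{V\le-r\}\le\exp(-\exp(c_3r^{2/D}))$ for large $r$, with $c_3>0$. It follows
that $\e^{-tV}$ is integrable for every $t>0$.

\emph{The exponential interaction.} Here $V_\Lambda\ge0$, and with
$M_{\Lambda,0}=\int g$,
\[
V_\Lambda=\e^{\alpha^2d_\Lambda/2}\sum_{n\ge0}\frac{\alpha^n}{n!}M_{\Lambda,n}.
\]
The terms are orthogonal, and each converges by \eqref{rate}. It suffices to find
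a summable bound on their squared norms that does not depend on $\Lambda$. Let
$\nu_\Lambda(k)=(|\hat\chi(k/\Lambda)|^2-1)_+\,\nu(k)$. Then
\[
\|\nu_\Lambda\|_1\lesssim\int(|\hat\chi(k)|^2-1)_+\frac{\dd k}{|k|}<\infty ,
\]
so $\|\nu_\Lambda\|_1\le c_4$. In momentum space, \eqref{wick} reads
\[
\|M_{\Lambda,n}\|_2^2=n!\int|\hat g(k_1+\dots+k_n)|^2
\prod_{i=1}^n|\hat\chi(k_i/\Lambda)|^2\nu(k_i)\,\dd k_i .
\]
Bounding $|\hat\chi(\cdot/\Lambda)|^2\nu$ by $\nu+\nu_\Lambda$ and returning to
position space, we get $\|M_{\Lambda,n}\|_2^2\le n!\int\gamma\,(|c|+c_4)^n$. The
resulting series has sum $\int\gamma\,\e^{\alpha^2(|c|+c_4)}$.

Since $\rho/\epsilon$ is integrable, $c(x)$ differs by a bounded function from
$(2\pi)^{-1}K_0(m|x|)$, where $K_0$ is the Bessel function. Thus
$|c(x)|\le(2\pi)^{-1}\ln_+(1/|x|)+O(1)$, and the sum is finite for
$\alpha^2<2\pi$.
\end{proof}

\subsection{The interacting fields at positive temperature}

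\begin{theorem}[G\'erard and J\"akel \cite{GJ}]\label{main}
Let $(\cW,\cW_\kappa,\tau^\circ,\omega)$ be the neutral or the charged free system of
Subsection~\ref{models} at inverse temperature $\beta$, with GNS vector $\Omega$,
Liouvillean $L$ and modular conjugation $J$. In the neutral case let
\[
V=\int g(x)\wick{P(\phi(x))}_0\,\dd x\qquad\text{or}\qquad
V=\int g(x)\wick{\e^{\alpha\phi(x)}}_0\,\dd x,\quad|\alpha|<\sqrt{2\pi}.
\]
In the charged case let $V=\int g(x)\wick{P(\varphi^*(x)\varphi(x))}_0\,\dd x$. Then:
\begin{itemize}
\item[\rm(i)] $L+V$ is essentially selfadjoint on $\cD(L)\cap\cD(V)$, and its
closure $H_V$ satisfies $\Omega\in\cD(\e^{-\beta H_V/2})$.
\item[\rm(ii)] Conjugation by $\e^{\ii tH_V}$ defines a group $\tau_V$ of
$*$-automorphisms of $\cW$, continuous in the strong operator topology. If
$\omega_V$ is the state of the unit vector $\Omega_V$ proportional to
$\e^{-\beta H_V/2}\Omega$, then $(\cW,\cW_\kappa,\tau_V,\omega_V)$ is a
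stochastically positive $\beta$-KMS system.
\item[\rm(iii)] The path space of this system is Markov.
\item[\rm(iv)] Its modular conjugation is $J_V=J$, and its Liouvillean is
$L_V=\overline{H_V-JVJ}$.
\end{itemize}
\end{theorem}

\begin{proof}
By Proposition~\ref{free}, the free system is stochastically positive with a Markov
path space. By Proposition~\ref{int}, condition \eqref{hyp} holds with $p=q=4$ for
the polynomial interactions, and with $p=2$, $q=\infty$ for the exponential one.
Theorems~\ref{stoch} and~\ref{abstract} now give (i)--(iv).
\end{proof}

\end{document}
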